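# Exact Threshold of Nonlinear Band Gap Transmission in Waveguide Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-infinite waveguide array is driven at its boundary with a propagation constant Δ > 2, in the upper band gap. The threshold amplitude $A_*$ of the discrete nonlinear Schrödinger equation is obtained for every Δ as the first maximum of an explicit entire function. It always exceeds the band edge estimate $\sqrt{\Delta-2}$. For slowly switched driving this threshold is proved to be sharp in the full nonlinear dynamics. Below it the field stays close to an evanescent state for all time. Above it the absorbed power jumps by an amount that does not vanish with the excess amplitude. The same holds with intersite nonlinearity of Salerno type. When the nonlinearity is purely intersite, transmission to remote waveguides is proved for all Δ > 2, with depletion of the boundary waveguide included.

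---

A periodic medium reflects a weak wave whose frequency lies in a forbidden band, but a strong wave can force its way in. Geniet and Leon [1] found this *nonlinear supratransmission* in the sine-Gordon chain. Khomeriki [2] carried it over to optical waveguide arrays described by the discrete nonlinear Schrödinger (DNLS) equation. From the continuum soliton he estimated the threshold as $\sqrt{\Delta-2}$, which matches simulations near the band edge.

Susanto [3] showed for large Δ that the evanescent state disappears in a saddle-node bifurcation. He studied its linear stability and argued that the bifurcation marks the threshold. Thresholds have also been computed from turning points of invariant curves of the stationary map and compared with simulations [4–6]. To my knowledge, it has not been proved that the turning point governs the nonlinear evolution of the infinite array, or that light crosses the array above it.

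This letter proves the first statement for every Δ > 2. It proves the second for arrays with intersite nonlinearity of Ablowitz–Ladik form [7]. No continuum approximation or simulation is used.

Both kinds of array are contained in the boundary driven Salerno equation [8] ($j\ge1$),

$$i\dot\psi_j+(1+\mu|\psi_j|^2)(\psi_{j+1}+\psi_{j-1})+\nu|\psi_j|^2\psi_j=0,\qquad \psi_0=A(z)e^{i\Delta z}. \tag{1}$$

Here the dot is $d/dz$, $0\le\mu\le1$ and $\nu=2(1-\mu)$. The DNLS equation is the case μ = 0. As in [2], $\psi_j(0)=0$ and $A=A_0(1-e^{-z/\tau})$. Thus $\dot A>0$, and both $\sup\dot A$ and $\int|\ddot A|\,dz$ are $O(1/\tau)$.

Put $u_j=\psi_je^{-i\Delta z}$ and $\rho_j=|u_j|^2$. The power at site $j$ is $N_j=\mu^{-1}\ln(1+\mu\rho_j)$, read as $\rho_j$ when μ = 0. It obeys

$$\dot N_j=J_{j-1}-J_j,\qquad J_j=2\,\mathrm{Im}(\bar u_ju_{j+1}). \tag{2}$$

Norms and scalar products are those of $\ell^2$ over $j\ge1$. The solution exists as long as $N=\sum_{j\ge1}N_j$ stays bounded. For μ = 0 it is global, since $\dot N\le2A_0\sqrt N$.

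To define the threshold, write $\Delta=2+\delta=2\cosh\kappa$, $\lambda=e^\kappa>1$, and

$$f(x)=xg(x^2),\qquad g(\rho)=\frac{\Delta-\nu\rho}{1+\mu\rho}.$$

Real stationary states satisfy $U_{j+1}+U_{j-1}=f(U_j)$. This is an analytic planar map with a saddle at the origin, whose multipliers are $\lambda^{\pm1}$. An invariant curve of such a saddle has an analytic parametrization in which the map acts linearly [9]. Hence there is a function $F$, analytic near zero, with

$$F(\lambda s)+F(s/\lambda)=f(F(s)),\qquad F(0)=0,\quad F'(0)=1. \tag{3}$$

Equation (3) extends $F$ to the real axis. It is shown below that $F'$ has a first positive zero $s_*$. Define

$$A_*=F(s_*),\qquad U_j(A)=F(s\lambda^{-j})\ \text{ for } A=F(s),\ 0\le s\le s_*. \tag{4}$$

Let $N_*$ be the power of $U^*=U(A_*)$. The following statements hold for every Δ > 2.

**(I)** *For μ = 1, $A_*=\sqrt{\Delta^2/4-1}$. For μ = 0, $F=\sum_{n\ge0}(-1)^nc_ns^{2n+1}$ is entire, with*

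$$c_0=1,\qquad c_n=\frac{2}{\lambda^{2n+1}+\lambda^{-2n-1}-\Delta}\sum_{k+l+m=n-1}c_kc_lc_m, \tag{5}$$

*and the threshold satisfies*

$$A_*^2>\Delta-2,\qquad \frac{\Delta^3(\Delta^2-4)}{16(\Delta^2-2)}\le A_*^2\le\frac{\Delta(\Delta^2-4)}{8}. \tag{6}$$

**(II)** *Let $0\le\mu\le1$ and $A_0<A_*$. For all large τ the solution is global, and*

$$\sup_{z\ge0}\|u(z)-U(A(z))\|\le C/\tau, \tag{7}$$

*where $C$ is independent of τ. The power beyond any site $l$ therefore never exceeds $C'(\lambda^{-2l}+\tau^{-2})$, and all mean fluxes vanish.*

**(III)** *Let $0\le\mu\le1$. There is γ > 0, depending only on Δ and μ, with the following property. For any $A_0>A_*$, any ε > 0 and all large τ, there is a point $z$ at which*

$$|A(z)-A_*|\le\varepsilon,\qquad N(z)\ge N_*+\gamma. \tag{8}$$

For slow switching, $\sup_zN$ thus lies below $N_*$ when $A_0<A_*$ and is at least $N_*+\gamma$ when $A_0>A_*$. Near the band edge much more is absorbed.

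**(IV)** *Let μ = 0 and $A_0=a\sqrt\delta$ with fixed $a>1$. There is $c>0$ such that, for every small δ and all sufficiently large τ, $\sup_zN>c\,\delta^{4/11}$.*

A gap soliton carries power about $2\sqrt\delta$, so this is the power of order $\delta^{-3/22}$ solitons.

We begin the proofs with the stationary states. With $h=\nu+\mu\Delta>0$,

$$f'(x)=\Delta-h\frac{3x^2+\mu x^4}{(1+\mu x^2)^2},\qquad f''(x)=-\frac{2hx(3-\mu x^2)}{(1+\mu x^2)^3}.$$

Thus $f'\le\Delta$. Also $f'\le0$ for large $x$ and whenever $\mu x^2\ge1$. It follows that if $x>0$ and $f'(x)>0$, then $f''(x)<0$ and $f'(y)\le f'(x)$ for all $y\ge x$.

Suppose $F'>0$ on the whole positive axis. Differentiating (3) gives $f'(F)>0$, so $F$ increases to a finite limit $x$. There $g(x^2)=2$, and $f'(x)<2$ because $g'<0$. The positive numbers $p_n=\lambda^nF'(\lambda^n)$ then satisfy $p_{n+1}-2p_n+p_{n-1}\le-cp_n$ for some $c>0$ and all large $n$. A positive concave sequence is nondecreasing, so these second differences stay below a negative constant. This contradicts positivity, and $s_*$ exists.

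The sequence $\phi_j=\partial_sU_j=\lambda^{-j}F'(s\lambda^{-j})$ obeys

$$\phi_{j+1}+\phi_{j-1}=f'(U_j)\phi_j,\qquad \phi_j>0\quad(j\ge1). \tag{9}$$

Moreover $\phi_0>0$ for $s<s_*$, and $\phi_0=0$ at $s_*$. In particular $f'(U_j)>0$ for $j\ge1$.

We need a comparison principle of the kind familiar for minimal solutions of elliptic problems [10]. Call a bounded sequence $V\ge0$ a supersolution if $V_{j+1}+V_{j-1}\le f(V_j)$ for $j\ge1$. *Every supersolution has $V_0\le A_*$.*

Indeed, suppose $V_0>A_*$, and take the largest $s\in[0,s_*]$ for which $W=V-U\ge0$. Then

$$W_{j+1}+W_{j-1}\le f'(U_j)W_j\le\Delta W_j .$$

The maximum principle gives $W_j\ge W_0\lambda^{-j}$, with $W_0>0$. Since $\partial_sU_j\le C\lambda^{-j}$, the value of $s$ could be increased unless $s=s_*$. At $s_*$, multiply the first inequality by $\phi_j$ and sum. By (9) the result is $\phi_1W_0\le0$, a contradiction.

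Now we prove (I). For the nonlinearity $f_b=\Delta x/(1+bx^2)$, which is the case μ = 1 rescaled, Eq. (3) is solved by $F=s/[1+bs^2/(4\sinh^2\kappa)]$. The critical profile is

$$b^{-1/2}\sinh\kappa\ \mathrm{sech}\,\kappa j. \tag{10}$$

Taking $b=1$ and $j=0$ settles μ = 1.

For μ = 0, substituting the series in (3) gives (5). The function is entire because (3) enlarges any disc of analyticity by the factor λ. With $b=2/\Delta$ one has $f\le f_b$ on $x\ge0$, so $U^*$ is a supersolution for $f_b$. This gives the upper bound in (6). With $b=2(1+\tanh^2\kappa)/\Delta$ one has $f\ge f_b$ for $x\ge0$, $bx^2\le\tanh^2\kappa$. Then (10) is a supersolution for $f$, which gives the second lower bound.

To obtain $A_*^2>\delta$, take $b=2/\Delta$ and

$$\Gamma(x,y)=x^2+y^2-\Delta xy+bx^2y^2+\tfrac34x^3y^3,\qquad V_1=b\sqrt\delta .$$

Using $b\delta=2(1-b)$ one finds $\Gamma(\sqrt\delta,V_1)=-\delta(1-b)^3<0$. So $\Gamma(\cdot,V_1)$ has a zero $V_0>\sqrt\delta$. For $0<y\le V_1$,

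$$\Gamma(0,y)>0,\qquad \Gamma(y,y)\le\delta y^2\left[\tfrac12b^3(5-3b)-1\right]<0.$$

We may therefore choose $V_{j+1}\in(0,V_j)$ successively as zeros of $\Gamma(\cdot,V_j)$.

By the symmetry of Γ, $V_{j+1}$ and $V_{j-1}$ are distinct zeros of the same cubic. Put $\rho=V_j^2$ and $\theta=(V_{j+1}+V_{j-1})/V_j$. Subtracting the two equations and using $x^2+xx'+x'^2\ge\frac34(x+x')^2$ gives

$$\theta+b\rho\theta+\tfrac9{16}\rho^2\theta^2\le\Delta .$$

The left side increases with θ ≥ 0. At $\theta=g=\Delta-2\rho$ it equals $\Delta+\rho^2(\frac9{16}g^2-4/\Delta)$. Hence $V$ is a supersolution provided $g>0$ and $\Delta g^2\ge64/9$.

Since $\rho\le b^2\delta\le\delta/(1+\delta)$, we have

$$g\ge\delta+\frac2{1+\delta}\ge\max(2-\delta,\ 2\sqrt2-1).$$

The first entry gives $\Delta g^2>7.3$ for δ ≤ 0.15, and the second gives $\Delta g^2>7.18$ for δ ≥ 0.15. Both exceed 64/9, which completes (I).

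We turn to the dynamics. Let $G'=g$ with $G(0)=0$, and set

$$H_A(u)=\sum_{j\ge1}\left[G(\rho_j)-2\,\mathrm{Re}(\bar u_{j-1}u_j)\right],\qquad u_0=A.$$

Equation (1) gives

$$i\dot u_j=(1+\mu\rho_j)\frac{\partial H_A}{\partial\bar u_j},\qquad \frac{dH_A}{dz}=-2\dot A\,\mathrm{Re}\,u_1. \tag{11}$$

For $u=U+v$ with $v=\xi+i\eta$,

$$H_A(u)-H_A(U)=\langle\xi,L_+\xi\rangle+\langle\eta,L_-\eta\rangle+O(\|v\|^3). \tag{12}$$

Here $L_+$ and $L_-$ are tridiagonal, with off-diagonal entries −1 and diagonal entries $f'(U_j)$ and $g(U_j^2)$ respectively. Both have essential spectrum $[\Delta-2,\Delta+2]$. By (9),

$$\langle\xi,L_+\xi\rangle=\frac{\phi_0}{\phi_1}\xi_1^2+\sum_{j\ge1}\phi_j\phi_{j+1}\left(\frac{\xi_{j+1}}{\phi_{j+1}}-\frac{\xi_j}{\phi_j}\right)^2 .$$

So $L_+$ has a positive lower bound, uniform for $0\le A\le A_0<A_*$. At $A_*$ its kernel is spanned by φ, and it has a positive lower bound on the orthogonal complement. Since $g(x^2)>f'(x)$ for $x>0$, the operator $L_-$ has a positive lower bound on all of $[0,A_*]$.

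To prove (II), let $v=u-U(A(z))$ and let $e$ denote the difference (12). Because $U$ is a critical point of $H_A$, Eq. (11) gives $\dot e=-2\dot A\xi_1$. This term is almost a total derivative. Put $\chi=\phi/\phi_0$, so that $(L_+\chi)_j=\delta_{j1}$, and define

$$Y=\sum_{j\ge1}\frac{\chi_j\eta_j}{1+\mu U_j^2}. \tag{13}$$

While $\|v\|$ is small, the real part of (11) gives $\dot Y=-\xi_1+O(\|v\|^2+\dot A\|v\|)$. Therefore

$$\frac{d}{dz}(e-2\dot AY)=O\left((|\ddot A|+\dot A^2)\|v\|+\dot A\|v\|^2\right).$$

We have $v(0)=0$ and $e\ge c\|v\|^2$. So $M(z)=\sup_{[0,z]}\|v\|$ satisfies

$$M^2\le CM/\tau+C\int_0^z\dot A\,M^2\,dz' .$$

As $\int\dot A\,dz\le A_0$, Gronwall's inequality gives $M\le C'/\tau$ independently of $z$. For large τ the smallness assumption can therefore never fail, and (7) follows. The flux statement follows from $\int_0^zJ_l\,dz'=\sum_{j>l}N_j$.

To prove (III) we project on the zero mode, as in Kaplan's eigenfunction method [11], and control the remaining modes by the energy. Constants now depend only on Δ and μ. Normalize φ at $s_*$ to $\|\phi\|=1$ and write

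$$v=u-U^*=\xi+i\eta=t\phi+w,\qquad t=\langle\phi,\xi\rangle,\qquad\alpha=A(z)-A_* .$$

Fix a small radius $r$. We may decrease ε so that $\varepsilon<\min(r^3,A_0-A_*)$ and $\|U(A_*-\varepsilon)-U^*\|<r/2$. Consider the interval on which α runs from −ε to ε. The proof of (II) applies up to its start, so $\|v\|<r$ there for large τ.

The function $H_A(U(A))-H_A(U^*)$ has $A$-derivative $2(U_1^*-U_1)\ge0$ and vanishes at $A_*$, so it is nonpositive. Hence, for large τ, $H_A(u)-H_A(U^*)\le\varepsilon r$ at the start of the interval. Its $z$-derivative is $-2\dot A\xi_1$, and replacing $A$ by $A_*$ changes it by $2\alpha\xi_1$. As long as $\|v\|\le r$, we obtain from this and (12)

$$H_{A_*}(u)-H_{A_*}(U^*)\le7\varepsilon r,\qquad\|w\|^2\le C(\varepsilon r+\|v\|^3). \tag{14}$$

Now use (13) with χ = φ and $U=U^*$. Expanding (11) to second order, with $L_+\phi=0$, gives

$$\dot Y=\alpha\phi_1(1+O(r))+\beta\|v\|^2+O(\|v\|\|w\|+\|v\|^3),$$

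$$\beta=-\tfrac12\sum_{j\ge1}f''(U_j^*)\phi_j^3>0 .$$

For small $r$ and α ≥ 0, Young's inequality and (14) give $\dot Y\ge\alpha\phi_1/2-C\varepsilon r$. This is at least $\varepsilon\phi_1/8$ when $\varepsilon/2\le\alpha\le\varepsilon$. That stage has length proportional to τ, whereas $|Y|\le r$. So for large τ the norm $\|v\|$ must reach $r$ within the interval.

At the first such point, $\|w\|\le Cr^{3/2}$ and $|t|\ge r/2$. Keeping the cubic term in (12),

$$7r^4\ge H_{A_*}(u)-H_{A_*}(U^*)\ge-\tfrac23\beta t^3-Cr^{7/2}.$$

This excludes $t\le-r/2$. Consequently $t\ge r/2$ and

$$N-N_*=2t\sum_{j\ge1}\frac{U_j^*\phi_j}{1+\mu U_j^{*2}}+O(r^{3/2})\ge cr .$$

The radius $r$ was chosen independently of $A_0$, ε and τ, so (III) holds with $\gamma=cr$.

To follow the field far from $U^*$ we use the total flux $P=\sum_{j\ge0}J_j$. Its continuum analogue, the momentum, is used to bound boundary derivatives for the forced nonlinear Schrödinger equation [12]. For $j\ge1$, Eq. (1) gives

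$$\dot J_j=T_j-T_{j+1}+2\nu(\rho_{j+1}-\rho_j)\mathrm{Re}(\bar u_ju_{j+1}),$$

where $T_j=2\rho_j-2(1+\mu\rho_j)\mathrm{Re}(\bar u_{j-1}u_{j+1})$. At the boundary,

$$\dot J_0=2\,\mathrm{Im}(\dot{\bar u}_0u_1)+2\rho_1-T_1+2(1+\mu\rho_1)\rho_0+2(\nu\rho_1-\Delta)\mathrm{Re}(\bar u_0u_1).$$

Sum these, using $2\,\mathrm{Re}(\bar u_ju_{j+1})=\rho_j+\rho_{j+1}-|u_{j+1}-u_j|^2$. For any boundary value $u_0(z)$,

$$\dot P=2\,\mathrm{Im}(\dot{\bar u}_0u_1)+2(1+\mu\rho_0)\rho_1+2\rho_0-\nu\rho_0^2-2(\Delta-\nu\rho_0)\mathrm{Re}(\bar u_0u_1)-R, \tag{15}$$

$$R=\nu\sum_{j\ge0}(\rho_{j+1}-\rho_j)|u_{j+1}-u_j|^2 .$$

For the DNLS equation this reads

$$\dot P=2|u_1-B|^2+p(A)+2\dot A\,\mathrm{Im}\,u_1-R, \tag{16}$$

with $B=A(1+\delta/2-A^2)$ and $p(A)=2A^2[(A^2-\delta)(1-A^2)-\delta^2/4]$.

To prove (IV), choose $c$ by $132\,c^{11/2}=a^2(a^2-1)$, and suppose that $N\le K=c\,\delta^{4/11}$ for all $z$. Put $D=\sum_{j\ge0}|u_{j+1}-u_j|^2$ and

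$$E=H_A+A^2=D+\delta N-\sum_{j\ge1}\rho_j^2 .$$

Then $E(0)=0$ and $\dot E=2\dot A(A-\mathrm{Re}\,u_1)$. Telescoping and the Schwarz inequality give $\rho_j\le2\sqrt{ND}$ for $j\ge1$, and hence $D\le2E+4N^3$. As long as $E\le K^3$, it follows for small δ that $D\le6K^3$, that $\rho_j\le5K^2$ for all $j\ge0$, and that

$$|R|\le4D^{3/2}\sup_j|u_j|\le132K^{11/2}=a^2(a^2-1)\delta^2. \tag{17}$$

Multiply (16) by $\dot A$ and integrate. Since $|P|\le2(K+A_0^2)$, integration by parts gives $\int\dot A\dot P\,dz=O(1/\tau)$. Also $|p(A)|\le C\delta^2$, with $C$ depending only on $a$. Therefore

$$\int_0^z\dot A\,|u_1-B|^2dz'\le CA_0\delta^2+O(1/\tau).$$

As $|A-B|\le C\delta^{3/2}$, the Schwarz inequality yields $E\le C\delta^{3/2}$ for large τ. This is smaller than $K^3=c^3\delta^{12/11}$ for small δ, so (17) holds for all $z$.

But $p(A_0)=2a^2(a^2-1)\delta^2(1+O(\delta))$. By (16), $\dot P$ eventually exceeds a positive constant, although $P$ is bounded. This contradiction proves (IV).

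We now pass to the optical arrangement of [2]. The beam is launched into a linear boundary waveguide, whose coupling $Q_0$ to the array is weaker than the internal coupling $Q$. In the scaled variables of [2], the prescribed driving is replaced by

$$i\dot\psi_0+\Delta\psi_0+q^2\psi_1=0,\qquad 0<q=Q_0/Q<1. \tag{18}$$

Then $\dot\rho_0=-q^2J_0$, so $\rho_0+q^2N$ is conserved and all solutions are global. The only term of (15) that is not localized at the boundary is $R$, and it vanishes for μ = 1. Let $S_l=\sum_{j>l}\rho_j$ be the intensity beyond site $l$.

**(V)** *Let μ = 1. Every solution of finite power satisfies*

$$\liminf_{z\to\infty}|\psi_0|^2\le I_*=\frac{\Delta^2}{4}-1+\frac{Q_0^2}{Q^2}, \tag{19}$$

*and equality is attained. If the array is initially dark and $I_0=|\psi_0(0)|^2>I_*$, then for every $l$*

$$\sup_zS_l\ge\frac{2(I_0-I_*)^{3/2}}{3q^2}-\frac{\Delta\sqrt{(l+1)I_0}}{2q}. \tag{20}$$

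The injected power is $I_0/q^2$. For weak coupling, an intensity of the same order thus travels across a number of waveguides of order $q^{-2}$.

For the proof, put $k=1-q^2+\rho_0$. By (18), Eq. (15) becomes

$$\dot P=2k\left|u_1-\frac{\Delta u_0}{2k}\right|^2+\frac{2\rho_0(\rho_0-I_*)}{k}. \tag{21}$$

Power conservation bounds $P$, and (19) follows. Equality holds for the exact solution

$$u_j=\sinh\sigma\ \mathrm{sech}(\sigma j+x_0)\,e^{2iq^2z/\Delta},$$

where $\cosh\sigma=\Delta/2+q^2/\Delta$ and $\sinh\sigma\tanh x_0=-q^2/\Delta$. Indeed, it has $u_1=2u_0/\Delta$ and $\rho_0=I_*$.

Next, $|J_0|\le2\sqrt{\rho_0}\,|u_1-\Delta u_0/(2k)|$. While $\rho_0\ge I_*$, Eq. (21) therefore gives

$$\dot P\ge2\sqrt{\rho_0-I_*}\,|J_0|=2q^{-2}\sqrt{\rho_0-I_*}\,|\dot\rho_0| .$$

By (19), $\rho_0$ falls to $I_*+\varepsilon$ for any small ε > 0. When it first does so,

$$P\ge P_\varepsilon=\frac4{3q^2}\left[(I_0-I_*)^{3/2}-\varepsilon^{3/2}\right].$$

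At all $z$, Eq. (21) and $\rho_0\le k$ give $\dot P\ge-\Delta^2/2$. On the following interval of length $Z$, the mean of $P$ is thus at least $P_\varepsilon-\Delta^2Z/4$.

Over any interval each bond passes a net power of at most $I_0/q^2$. Also $\sum_{j>l}J_j\le2S_l$. Hence

$$2\sup_zS_l\ge P_\varepsilon-\frac{\Delta^2Z}{4}-\frac{(l+1)I_0}{q^2Z}.$$

Optimizing $Z$ and letting ε → 0 proves (20).

Simulations in [2] suggested that intersite nonlinearity extends transparency to the whole range Δ > 2. For the Ablowitz–Ladik nonlinearity, the same balance law describes undepleted driving immediately above the threshold of (II).

**(VI)** *Let μ = 1 and $A_0>A_*$ in Eq. (1), with any τ. Either the absorbed power becomes unbounded at a finite $z$, or for every $l$*

$$\limsup_{z\to\infty}\frac{S_l}{z}\ge p_1=\frac{A_0^2(A_0^2-A_*^2)}{1+A_0^2}. \tag{22}$$

To see this, assume the solution is global and put $y=\mathrm{Im}\,u_1$. Minimizing (15) over $\mathrm{Re}\,u_1$ gives

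$$\dot P\ge y^2-\dot A^2+\frac{2A^2(A^2-A_*^2)}{1+A^2}.$$

Thus $P\ge\int_0^zy^2dz'+(2p_1-o(1))z$. Let $X=\int_0^z\sum_{j=0}^lJ_j\,dz'$. By (2),

$$0\le X\le(l+1)N\le2(l+1)A_0\left(z\int_0^zy^2dz'\right)^{1/2}.$$

If (22) failed, then $\dot X\ge P-2S_l\ge\int_0^zy^2dz'+cz$ for large $z$. This would give $X>0$ and $-d(1/X)/dz\ge c'/z$, which is impossible on an infinite interval.

In summary, the amplitude (4) is the sharp adiabatic threshold of the driven array throughout the upper band gap, and for the DNLS equation it lies strictly above $\sqrt{\Delta-2}$. With purely intersite nonlinearity it separates bounded from unbounded absorption, and light from a depleted boundary waveguide reaches remote sites.

Three questions remain open. For μ < 1, absorption above threshold is proved but a permanent flux is not, and the simulations of [2,3] show that emitted DNLS solitons can be pinned. The first alternative in (VI) has not been excluded. Finally, abrupt injection may start transmission below $I_*$, since fast switching is known to lower thresholds [5].
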